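\documentclass[reqno,12pt]{amsart}
\usepackage[left=1.2in,right=1.2in,top=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\ii}{\sqrt{-1}}
\newcommand{\ddb}{\sqrt{-1}\partial\bar\partial}
\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}
\DeclareMathOperator{\arccot}{arccot}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\osc}{osc}

\title[The critical LYZ equation]{A short proof of the existence theorem for the critical LYZ equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Fu, Yau and Zhang that the LYZ equation with critical phase $(n-2)\frac\pi2$ on a compact K\"ahler manifold is solvable whenever it has a subsolution. The proof uses neither the supercritical case nor a Liouville theorem. The a priori estimates come from one Alexandrov--Bakelman--Pucci argument, one maximum principle computation, and standard elliptic theory.
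\end{abstract}

\maketitle

\section{Introduction}

The Leung--Yau--Zaslow (LYZ) equation, or deformed Hermitian Yang--Mills equation, is the condition on a holomorphic line bundle that corresponds under mirror symmetry to the special Lagrangian condition \cite{LYZ}. It was also found in the study of D-branes \cite{MMMS}.

Throughout, $(M,\omega)$ is a compact connected K\"ahler manifold of dimension $n$, $\chi$ is a smooth closed real $(1,1)$-form, and $\chi_u=\chi+\ddb u$. If a real $(1,1)$-form $w$ has eigenvalues $\lambda_1,\dots,\lambda_n$ with respect to $\omega$, put
\[
\theta_\omega(w)=\sum_{i=1}^n\arctan\lambda_i .
\]
The LYZ equation asks that $\theta_\omega(\chi_u)$ be a constant $\theta$. It is \emph{supercritical} when $\theta>(n-2)\frac\pi2$, and the \emph{critical} equation is
\begin{equation}\label{LYZ}
\theta_\omega(\chi_u)=(n-2)\frac\pi2 .
\end{equation}
Equation \eqref{LYZ} forces $\int_M(\chi+\ii\omega)^n$ to have argument $\pi$. This is impossible for $n=1$, so we assume $n\ge2$. A smooth function $\underline u$ is a \emph{subsolution} of \eqref{LYZ}, in the sense of \cite{CJY,Guan,Sz}, if
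\begin{equation}\label{sub}
\min_{1\le j\le n}\sum_{i\ne j}\arctan\lambda_i(\chi_{\underline u})>(n-3)\frac\pi2\quad\text{on }M.
\end{equation}

After the work of Jacob and Yau \cite{JY}, Collins, Jacob and Yau \cite{CJY} solved the supercritical equation given a subsolution whose own phase is supercritical. Pingali \cite{Pin} removed the latter restriction for $n=3$, and Lin \cite{Lin} removed it in general; Sun \cite{Sun24} gave another proof based on the work of Chen \cite{Chen}. Fu, Yau and Zhang then settled the critical case. Our purpose is to give a simpler proof of their theorem.

\begin{theorem}[Fu--Yau--Zhang \cite{FYZ}]\label{main}
Suppose that $\int_M(\chi+\ii\omega)^n$ has principal argument $\pi$ and that some smooth function $\underline u$ satisfies \eqref{sub}. Then \eqref{LYZ} has exactly one smooth solution $u$ with $\sup_Mu=0$.
\end{theorem}

We keep the phase critical and move the form instead. Define $F(w)\in\mathbb R$ at each point by
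\begin{equation}\label{defF}
\theta_\omega\bigl(w-F(w)\,\omega\bigr)=(n-2)\frac\pi2 .
\end{equation}
This is the canonical operator, in the sense of Harvey and Lawson \cite{HL}, of the set $\{\theta_\omega\ge(n-2)\frac\pi2\}$, which is convex by Yuan \cite{Yuan}. It is elliptic and concave on the space of \emph{all} real $(1,1)$-forms, so there is no admissibility condition to preserve. Equation \eqref{LYZ} is the case $f=0$ of the family
\begin{equation}\label{family}
F(\chi_u)=f,\qquad\sup_Mu=0 .
\end{equation}
Theorem \ref{main} follows from the next estimate by a continuity method in two steps, of the kind used in \cite{Sun16,CJY}.

\begin{theorem}\label{apriori}
If $\underline u$ satisfies \eqref{sub}, there is a smooth function $h>\max\{0,F(\chi_{\underline u})\}$ with the following property. For each $\Lambda>0$ there are $\alpha\in(0,1)$ and $C$ such that every smooth solution of \eqref{family} with $f\le h$ and $\|f\|_{C^2(M)}\le\Lambda$ satisfies
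\[
\|u\|_{C^{2,\alpha}(M)}\le C .
\]
\end{theorem}

We recall how such estimates have been obtained before. For the complex Hessian equation, Hou, Ma and Wu \cite{HMW} proved
\begin{equation}\label{HMW}
\sup_M|\ddb u|\le C\bigl(1+\sup_M|\nabla u|^2\bigr),
\end{equation}
and Dinew and Ko{\l}odziej \cite{DK} deduced a gradient bound by blow-up and a Liouville theorem. Sz\'ekelyhidi \cite{Sz} extended both steps to a large class of concave equations. The two proofs of Theorem \ref{main} known to us follow this scheme. The one in \cite{FYZ} approximates \eqref{LYZ} by supercritical equations, which are solved by Lin's theorem. It needs the Liouville theorem of \cite{DK} and a new one for $\sigma_{n-1}+\sigma_n=0$. Fang and Ma \cite{FM} solve spectral G\aa rding equations, a class that includes \eqref{LYZ} for $n\ge3$. They use their theory of ideal G\aa rding polynomials, the second order argument of \cite{Sz}, and the Liouville theorem of \cite{DK}.

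For related equations the Liouville theorem has recently been avoided. Chu and Liu \cite{CL} bound the gradient for the complex Hessian equation by combining \eqref{HMW}, a modulus of continuity and local $W^{2,p}$ estimates. Guo and Song \cite{GS} treat concave equations on a cone that have an admissible subsolution. Building on work of Cheng and Xu, they derive $C^0$ compactness from a stability estimate. They then apply a maximum principle to the gradient, and quote \cite{Sz} for the second derivatives. Both papers use auxiliary Monge--Amp\`ere equations. Huang, Zhang and Zhang \cite{HZZ} combine $C^0$ compactness with a refined concavity inequality for $\sigma_k$ to get a second order estimate linear in the gradient.

Our proof of Theorem \ref{apriori} has three steps.
\begin{enumerate}[(1)]
\item The solutions are equicontinuous. The $C^0$ argument of B{\l}ocki \cite{Bl} and Sz\'ekelyhidi \cite{Sz} uses only an upper bound for $F$. Since $F$ is concave everywhere, that argument also applies to $v+(u-v)/\varepsilon$ for two solutions $u,v$. This convex combination, and the passage from $L^1$ to $C^0$ compactness, occur in \cite[Section 2]{GS}. Here they need no auxiliary equation and no separate stability theorem.
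\item The estimate \eqref{HMW} holds. We apply the maximum principle to
\[
e^{-Au}\Bigl(\lambda_1+\frac A2|\nabla u|^2\Bigr),
\]
where $\lambda_1$ is the largest eigenvalue of $\chi_u$. With the coefficient $\frac A2$ tied to the exponent, the troublesome terms cancel exactly. This removes the auxiliary convex functions and both case distinctions of \cite{Sz,FYZ}, namely the one on $\lambda_n/\lambda_1$ and the subsolution alternative. The cancellation is the main new point; we have not seen it elsewhere.
\item The interior estimate for the Laplacian turns (1) and (2) into a gradient bound. This is the idea of Chu and Liu \cite{CL}.
\end{enumerate}
Beyond textbook analysis and linear elliptic theory, the only result we quote is the Evans--Krylov estimate, stated as Lemma \ref{EK}.

Section 2 contains the properties of $F$ and step (1), and Section 3 contains step (2). In Section 4 we carry out step (3) and prove the two theorems. Section 5 recovers the uniform estimate of \cite{FYZ} for nearby supercritical phases.

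\section{Preliminaries}

We write $\omega=\ii g_{i\bar j}dz^i\wedge d\bar z^j$, $|\nabla u|^2=g^{i\bar j}u_iu_{\bar j}$ and $\Delta u=g^{i\bar j}u_{i\bar j}$. Recall that $\arccot\lambda=\frac\pi2-\arctan\lambda\in(0,\pi)$ is the argument of $\lambda+\ii$. Replacing $\chi$ by $\chi_{\underline u}$, we assume from now on that $\underline u=0$. If $\mu_1\ge\dots\ge\mu_n$ are the eigenvalues of $\chi$, then \eqref{sub} reads
\begin{equation}\label{sub2}
\sum_{i\ne j}\arccot\mu_i<\pi\qquad(1\le j\le n).
\end{equation}

For a Hermitian matrix $H$ with eigenvalues $\lambda_i$, the function $\theta(H)=\sum_i\arctan\lambda_i$ is a branch of $\mathrm{Im}\log\det(I+\ii H)$, hence smooth. The function $s\mapsto\theta(H-sI)$ has negative derivative and range $(-n\frac\pi2,n\frac\pi2)$. So \eqref{defF} defines a smooth, unitarily invariant function $F$ on all Hermitian matrices. It satisfies $F(H+sI)=F(H)+s$, and
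\begin{equation}\label{sign}
F(H)\ \text{ has the same sign as }\ \pi-\sum_i\arccot\lambda_i .
\end{equation}
The next lemma is a form of Yuan's convexity lemma \cite{Yuan}. We include a proof.

\begin{lemma}\label{operator}
Let $H=\mathrm{diag}(\lambda_1,\dots,\lambda_n)$ with $\lambda_1\ge\dots\ge\lambda_n$. There are numbers $F^{i\bar i}>0$ with $\sum_iF^{i\bar i}=1$, and numbers $b_2,\dots,b_n\ge0$ with
\begin{equation}\label{di}
d_i:=F^{i\bar i}-F^{1\bar1}=b_i(\lambda_1-\lambda_i),
\end{equation}
such that, at $H$ and for every Hermitian matrix $X$,
\begin{equation}\label{D2F}
DF(X)=\sum_iF^{i\bar i}X_{i\bar i},\qquad
-D^2F(X,X)\ge2\sum_{i\ge2}b_i|X_{i\bar1}|^2 .
\end{equation}
In particular $F$ is concave on the space of Hermitian matrices, and adding a nonzero semipositive matrix strictly increases $F$.
\end{lemma}

\begin{proof}
Put $\kappa_i=\lambda_i-F(H)$, $a_i=(1+\kappa_i^2)^{-1}$, $S=\sum_ia_i$ and $Y=X-DF(X)I$. At $N=H-F(H)I$ we have
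\begin{align*}
D\theta(Y)&=\mathrm{Im}\tr\bigl((N-\ii I)^{-1}Y\bigr)=\sum_ia_iY_{i\bar i},\\
-D^2\theta(Y,Y)&=\mathrm{Im}\tr\Bigl(\bigl((N-\ii I)^{-1}Y\bigr)^2\Bigr)
=\sum_{i,j}(\kappa_i+\kappa_j)a_ia_j|Y_{i\bar j}|^2 .
\end{align*}
Differentiating the constant function $t\mapsto\theta(H+tX-F(H+tX)I)$ once and twice at $t=0$ gives
\begin{equation}\label{twice}
\sum_ia_iY_{i\bar i}=0,\qquad
-S\,D^2F(X,X)=\sum_{i,j}(\kappa_i+\kappa_j)a_ia_j|Y_{i\bar j}|^2 .
\end{equation}
The first identity is the formula for $DF$, with $F^{i\bar i}=a_i/S$. Then \eqref{di} holds with $b_i=(\kappa_1+\kappa_i)a_1a_i/S$.

The angles $\vartheta_i=\arccot\kappa_i$ are positive and have sum $\pi$. For $i\ne j$ we get $\vartheta_i\le\pi-\vartheta_j$, that is, $\kappa_i+\kappa_j\ge0$. Hence $b_i\ge0$, and the terms with $i\ne j$ in \eqref{twice} add up to at least $2S\sum_{i\ge2}b_i|X_{i\bar1}|^2$.

The terms with $i=j$ add up to $2\sum_iy_i^2\cot\vartheta_i$, where $y_i=a_iY_{i\bar i}$ and $\sum_iy_i=0$. For $\beta,\gamma>0$ with $\beta+\gamma<\pi$, the addition formula for the cotangent gives
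\[
x^2\cot\beta+y^2\cot\gamma-(x+y)^2\cot(\beta+\gamma)
=\frac{(x\cot\beta-y\cot\gamma)^2+(x+y)^2}{\cot\beta+\cot\gamma}\ge0 .
\]
Using this $n-2$ times, we find $\sum_{i<n}y_i^2\cot\vartheta_i\ge y_n^2\cot(\pi-\vartheta_n)=-y_n^2\cot\vartheta_n$. So the terms with $i=j$ have nonnegative sum, and \eqref{D2F} follows.
\end{proof}

The estimates use the subsolution only through the following lemma, which also provides the function $h$ of Theorem \ref{apriori}.

\begin{lemma}\label{gap}
There are constants $R,\delta>0$ and a smooth function $h>\max\{0,F(\chi)\}$ such that, at every point of $M$,
\[
F(\chi+P)\ge h+\delta
\]
for every $(1,1)$-form $P\ge0$ whose largest eigenvalue is at least $R$.
\end{lemma}

\begin{proof}
By monotonicity it suffices to consider $P\ge0$ with largest eigenvalue equal to $R$. Let $m(x)$ be the minimum of $F(\chi+P)$ over this compact set of forms at $x$. Then $m$ is continuous and $m>F(\chi)$. By the min-max principle, the ordered eigenvalues of $\chi+P$ satisfy $\lambda_1\ge\mu_n+R$ and $\lambda_i\ge\mu_i$. Therefore
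\[
\sum_i\arccot\lambda_i\le\arccot(\mu_n+R)+\sum_{i\ge2}\arccot\mu_i .
\]
By \eqref{sub2} and compactness, the right side is less than $\pi$ on $M$ once $R$ is large. Then $m>0$ by \eqref{sign}. Choose a smooth $h$ with $\max\{0,F(\chi)\}<h<m$, and put $\delta=\min_M(m-h)$.
\end{proof}

We fix $R$, $\delta$ and $h$. The next lemma is the Alexandrov--Bakelman--Pucci argument of \cite{Bl,Sz}. Note that $\varphi$ is not required to be normalized or to have Laplacian bounded below.

\begin{lemma}\label{ABP}
There is a constant $C$ such that every $\varphi\in C^\infty(M)$ with $F(\chi_\varphi)\le h+\frac\delta2$ satisfies
\[
-\inf_M\varphi\le C\bigl(1+\|\varphi\|_{L^1}\bigr).
\]
\end{lemma}

\begin{proof}
Take a coordinate ball $B=\{|z|\le1\}$ centered at a minimum point of $\varphi$, on which $\omega$ is comparable to the Euclidean metric with constants depending only on $(M,\omega)$. Fix $\eta\in(0,1]$, independent of $\varphi$, with $\eta\ddb|z|^2\le\frac\delta4\omega$. Put
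\[
\psi=\varphi+\eta|z|^2,\qquad
E=\bigl\{z\in B:\ D^2\psi(z)\ge0,\ \varphi(z)\le\inf_M\varphi+1\bigr\},
\]
where $D^2\psi$ is the real Hessian. Let $p\in\mathbb R^{2n}$ with $|p|<\eta$. The function $\psi-p\cdot z$ is larger on $\partial B$ than at $0$, so its minimum over $B$ is attained at an interior point. That point lies in $E$, and $D\psi=p$ there. Thus $D\psi(E)$ contains a ball of radius $\eta$.

On $E$ the form $P=\ddb\psi$ is semipositive, and $F(\chi+P)\le F(\chi_\varphi)+\frac\delta4<h+\delta$. Lemma \ref{gap} gives $P\le R\omega$. So on $E$ the semipositive matrix $D^2\psi$ has bounded trace, hence bounded determinant. By the area formula,
\[
c_n\eta^{2n}\le|D\psi(E)|\le\int_E\det D^2\psi\le C|E|
\]
with $c_n>0$. Since $|\varphi|\ge-\inf_M\varphi-1$ on $E$, the lemma follows.
\end{proof}

Fix $\Lambda$, and let $\cU$ be the set of functions considered in Theorem \ref{apriori}:
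\[
\cU=\bigl\{u\in C^\infty(M):\ \sup_Mu=0,\ F(\chi_u)\le h,\ \|F(\chi_u)\|_{C^2}\le\Lambda\bigr\}.
\]
From now on $C$ denotes constants that do not depend on $u\in\cU$. Concavity at the zero matrix gives $F(H)\le F(0)+\frac1n\tr H$, so
\begin{equation}\label{trace}
\Delta u\ge-C\qquad(u\in\cU).
\end{equation}

\begin{lemma}\label{compact}
The set $\cU$ is precompact in $C^0(M)$. In particular, it is uniformly bounded and equicontinuous.
\end{lemma}

\begin{proof}
Let $u\in\cU$. Green's formula at a maximum point of $u$, together with \eqref{trace}, gives $\|u\|_{L^1}\le C$. Then $\|u\|_{C^0}\le C$ by Lemma \ref{ABP}, and
\[
\int_M|\nabla u|^2\omega^n=-\int_M\bigl(u-\inf_Mu\bigr)\Delta u\,\omega^n\le C .
\]
By the theorems of Rellich and Arzel\`a--Ascoli, any sequence in $\cU$ has a subsequence $u_j$ that is Cauchy in $L^1$ and for which $f_j=F(\chi_{u_j})$ is Cauchy in $C^0$.

Fix $\varepsilon\in(0,1)$ and put $\varphi=u_k+(u_j-u_k)/\varepsilon$. Then $\chi_{u_j}=(1-\varepsilon)\chi_{u_k}+\varepsilon\chi_\varphi$, so concavity gives
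\[
F(\chi_\varphi)\le f_k+\frac{f_j-f_k}{\varepsilon}\le h+\frac\delta2
\]
for all large $j,k$. Since $u_k\le0$, Lemma \ref{ABP} yields
\[
u_k-u_j=\varepsilon(u_k-\varphi)\le-\varepsilon\inf_M\varphi
\le C\bigl(\varepsilon+\|u_j-u_k\|_{L^1}\bigr),
\]
with $C$ independent of $\varepsilon$. The same holds with $j$ and $k$ exchanged. As $\varepsilon$ is arbitrary, $u_j$ is Cauchy in $C^0$.
\end{proof}

\section{The complex Hessian estimate}

Let $u\in\cU$, $w=\chi_u$ and $f=F(w)$, and let $\cL$ be the linearization of $u\mapsto F(\chi_u)$. We compute at the center of holomorphic normal coordinates in which $w_{i\bar j}=\lambda_i\delta_{ij}$ and $\lambda_1\ge\dots\ge\lambda_n$. There $\cL\varphi=\sum_iF^{i\bar i}\varphi_{i\bar i}$, in the notation of Lemma \ref{operator}. Subscripts on functions, and subscripts after a comma, denote covariant derivatives.

We first record three standard inequalities. The first is a form of the subsolution alternative of Guan \cite{Guan} and Sz\'ekelyhidi \cite{Sz}. The third keeps the concavity term used by Hou, Ma and Wu \cite{HMW}.

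\begin{lemma}\label{formulas}
If $\lambda_1\ge1$, then at the center of these coordinates
\begin{align}
-\cL u&\ge\delta-RF^{1\bar1},\label{Lu}\\
\cL|\nabla u|^2&\ge\sum_{i,k}F^{i\bar i}|u_{ki}|^2+F^{1\bar1}u_{1\bar1}^2-C(1+|\nabla u|^2),\label{Lgrad}\\
\cL\Bigl(\frac{w_{1\bar1}}{g_{1\bar1}}\Bigr)&\ge\sum_{i\ge2}b_i|w_{1\bar1,i}|^2-C\lambda_1 .\label{Lw}
\end{align}
\end{lemma}

\begin{proof}
Let $P=R\ii\,dz^1\wedge d\bar z^1$. By Lemma \ref{gap} and concavity at $w$,
\[
f+\delta\le F(\chi+P)\le f+\sum_iF^{i\bar i}(\chi+P-w)_{i\bar i}=f+RF^{1\bar1}-\cL u .
\]
This is \eqref{Lu}.

Differentiating $F(w)=f$ gives $\sum_iF^{i\bar i}u_{i\bar ik}=f_k-\sum_iF^{i\bar i}\chi_{i\bar i,k}$, which is bounded because $\sum_iF^{i\bar i}=1$. Commuting third derivatives of $u$ costs $O(|\nabla u|)$. Hence
\[
\cL|\nabla u|^2\ge\sum_{i,k}F^{i\bar i}\bigl(|u_{ki}|^2+|u_{k\bar i}|^2\bigr)-C(1+|\nabla u|^2),
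\]
which implies \eqref{Lgrad}.

Write $\nabla_1w=X+\ii X'$ with $X,X'$ Hermitian, so that $\nabla_{\bar1}w=X-\ii X'$. Differentiating the equation twice and using \eqref{D2F}, we get
\[
\sum_iF^{i\bar i}w_{i\bar i,1\bar1}=f_{1\bar1}-D^2F(X,X)-D^2F(X',X')
\ge\sum_{i\ge2}b_i|w_{i\bar1,1}|^2-C .
\]
Since $w$ is closed, $w_{i\bar1,1}=w_{1\bar1,i}$ and $\partial_i\partial_{\bar i}w_{1\bar1}=\partial_1\partial_{\bar1}w_{i\bar i}$. So $(w_{1\bar1}/g_{1\bar1})_{i\bar i}$ and $w_{i\bar i,1\bar1}$ differ by curvature terms of size $O(|w|)$. Finally $|w|\le C\lambda_1$, by \eqref{trace} and $\lambda_1\ge1$. This proves \eqref{Lw}.
\end{proof}

\begin{theorem}\label{hessian}
There is a constant $C$ such that \eqref{HMW} holds for all $u\in\cU$.
\end{theorem}

\begin{proof}
Let $A\ge1$ be a constant to be fixed below, and let $x_0$ be a maximum point of $e^{-Au}(\lambda_1+\frac A2|\nabla u|^2)$. By Lemma \ref{compact}, $u$ is bounded. By \eqref{trace}, an upper bound for $\lambda_1$ controls $|\ddb u|$. So it suffices to prove
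\begin{equation}\label{goal}
\lambda_1\le C(1+|\nabla u|^2)\quad\text{at }x_0 .
\end{equation}
We may therefore assume that
\begin{equation}\label{large}
\lambda_1\ge A^2(1+|\nabla u|^2)\quad\text{at }x_0 .
\end{equation}
Until $A$ is fixed, all constants are independent of $A$.

Take coordinates as above centered at $x_0$, and put
\[
W=\frac{w_{1\bar1}}{g_{1\bar1}}+\frac A2|\nabla u|^2 .
\]
Since $w_{1\bar1}/g_{1\bar1}\le\lambda_1$ with equality at $x_0$, the smooth function $e^{-Au}W$ has a local maximum at $x_0$. We compute at this point, where $\lambda_1\le W\le2\lambda_1$. We have $W_i=AWu_i$ and
\begin{equation}\label{second}
0\ge e^{Au}\cL(e^{-Au}W)=\cL W-A^2W\sum_iF^{i\bar i}|u_i|^2-AW\cL u .
\end{equation}
As $u_{i\bar k}=\lambda_i\delta_{ik}-\chi_{i\bar k}$, the identity $W_i=AWu_i$ reads
\begin{equation}\label{first}
w_{1\bar1,i}+\frac A2\sum_ku_{ki}u_{\bar k}
=\frac A2(2W-\lambda_i)u_i+\frac A2\sum_k\chi_{i\bar k}u_k .
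\end{equation}
By \eqref{Lgrad}, \eqref{Lw}, \eqref{large} and $0\le d_i\le F^{i\bar i}\le1$,
\begin{equation}\label{LW}
\cL W\ge\sum_{i\ge2}T_i+\frac A2F^{1\bar1}u_{1\bar1}^2-C\lambda_1,
\quad\text{where }\ T_i=b_i|w_{1\bar1,i}|^2+\frac A2d_i\sum_k|u_{ki}|^2 .
\end{equation}

To estimate $T_i$, expand the squares in
\[
b_i\bigl|w_{1\bar1,i}-A(\lambda_1-\lambda_i)u_i\bigr|^2
+\frac A2d_i\sum_k\bigl|u_{ki}-Au_ku_i\bigr|^2\ge0 .
\]
Using $b_i(\lambda_1-\lambda_i)=d_i$, then \eqref{first}, and then \eqref{large}, we obtain
\begin{align}
T_i&\ge2Ad_i\,\mathrm{Re}\Bigl[\Bigl(w_{1\bar1,i}+\frac A2\sum_ku_{ki}u_{\bar k}\Bigr)u_{\bar i}\Bigr]
-A^2d_i\Bigl(\lambda_1-\lambda_i+\frac A2|\nabla u|^2\Bigr)|u_i|^2\notag\\
&\ge A^2d_i\bigl[(2W-\lambda_i)-(W-\lambda_i)\bigr]|u_i|^2-CA^2|\nabla u|^2\notag\\
&\ge A^2Wd_i|u_i|^2-C\lambda_1 .\label{cancel}
\end{align}

Now insert \eqref{LW}, \eqref{cancel} and \eqref{Lu} into \eqref{second}. Since
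\[
\sum_iF^{i\bar i}|u_i|^2=\sum_{i\ge2}d_i|u_i|^2+F^{1\bar1}|\nabla u|^2,
\]
the result is
\[
0\ge(A\delta W-C_0\lambda_1)+\frac A2F^{1\bar1}\Bigl(u_{1\bar1}^2-2W\bigl(A|\nabla u|^2+R\bigr)\Bigr),
\]
with $C_0$ independent of $A$. Fix $A=1+C_0/\delta$. The first term is then positive. As $F^{1\bar1}>0$, we conclude that
\[
(\lambda_1-\chi_{1\bar1})^2=u_{1\bar1}^2\le4\lambda_1\bigl(A|\nabla u|^2+R\bigr).
\]
Dividing by $\lambda_1$ gives \eqref{goal}.
\end{proof}

\begin{remark}
With a general coefficient $B$ in place of $\frac A2$, the right side of \eqref{cancel} would contain the extra term $A(A-2B)d_i\lambda_i|u_i|^2$, which has no fixed sign. A term of this kind is the reason for the case distinction on $\lambda_n/\lambda_1$ in \cite{HMW,Sz,FYZ}.
\end{remark}

\section{The gradient estimate and the proofs of the main theorems}

\begin{lemma}\label{gradient}
There is a constant $C$ such that $\sup_M|\nabla u|\le C$ for all $u\in\cU$.
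\end{lemma}

\begin{proof}
Apply the interior $W^{2,p}$ estimate for $\Delta$ \cite[Theorem 9.11]{GT}, with $p>2n$, and the Sobolev embedding to $u-u(x)$ on a rescaled ball. This gives
\[
|\nabla u|(x)\le C\Bigl(r^{-1}\osc_{B_r(x)}u+r\sup_M|\Delta u|\Bigr)\qquad(x\in M,\ 0<r\le1).
\]
Let $\rho(r)$ be the supremum of $\osc_{B_r(x)}u$ over $x\in M$ and $u\in\cU$. By Lemma \ref{compact}, $\rho(r)\to0$ as $r\to0$. Put $K=1+\sup_M|\nabla u|$. By Theorem \ref{hessian}, there is a constant $C_1\ge1$ such that
\[
K-1\le C_1\bigl(r^{-1}\rho(r)+rK^2\bigr).
\]
Taking $r=(2C_1K)^{-1}$ and dividing by $K$, we get
\[
\frac12\le\frac1K+2C_1^2\,\rho\Bigl(\frac1{2C_1K}\Bigr).
\]
The right side tends to $0$ as $K\to\infty$, so $K$ is bounded.
\end{proof}

We use the Evans--Krylov estimate in the following complex form. It is a special case of \cite[Theorem 1.2]{TWWY}.

\begin{lemma}[Tosatti--Wang--Weinkove--Yang \cite{TWWY}]\label{EK}
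Let $\Phi(z,H)$ be a smooth function of $z\in\overline{B_1}\subset\mathbb C^n$ and of a Hermitian matrix $H$. Assume that $\Phi$ is concave in $H$ and that $(\partial\Phi/\partial H_{i\bar j})$ is positive definite everywhere. Let $u$ be a smooth solution of $\Phi(z,(u_{i\bar j}))=f$ in $B_1$ with $|u|+|\ddb u|+\|f\|_{C^1}\le K$. Then $\|u\|_{C^{2,\alpha}(B_{1/2})}\le C$, where $\alpha\in(0,1)$ and $C$ depend only on $\Phi$ and $K$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{apriori}]
Lemma \ref{compact}, Theorem \ref{hessian} and Lemma \ref{gradient} bound $|u|$ and $|\ddb u|$ for $u\in\cU$. By Lemma \ref{operator}, equation \eqref{family} has the form required by Lemma \ref{EK} in any coordinate ball. A finite covering of $M$ gives the estimate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $s\in\mathbb R$ and any smooth $u$, put
\begin{equation}\label{Z}
Z(s)=\int_M(\chi_u+s\omega+\ii\omega)^n=\int_M\prod_i\bigl(\lambda_i(\chi_u)+s+\ii\bigr)\,\omega^n .
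\end{equation}
By Stokes' theorem $Z(s)$ does not depend on $u$, and by hypothesis $\mathrm{Im}\,Z(0)=0$.

Join $F(\chi)$ to $h$, and then $h$ to $0$, by the path
\[
f_t=\begin{cases}(1-t)F(\chi)+th,&0\le t\le1,\\ (2-t)h,&1\le t\le2.\end{cases}
\]
Then $f_t\le h$ for all $t$. Let $\mathcal T$ be the set of $t\in[0,2]$ for which
\begin{equation}\label{path}
F(\chi_u)=f_t+c
\end{equation}
has a solution $(u,c)\in C^\infty(M)\times\mathbb R$. The pair $(0,0)$ shows that $0\in\mathcal T$.

\emph{The set $\mathcal T$ is open.} The operator $\cL:C^{2,\alpha}\to C^{0,\alpha}$ is elliptic of index zero. By the strong maximum principle, $\cL\varphi$ is constant only if $\varphi$ is constant. So $(\varphi,c)\mapsto\cL\varphi-c$ is an isomorphism from $(C^{2,\alpha}/\mathbb R)\times\mathbb R$ onto $C^{0,\alpha}$. Openness follows from the inverse function theorem and Schauder theory.

\emph{The set $\mathcal T$ is closed.} Let $(u,c)$ solve \eqref{path}, with $\sup_Mu=0$. Evaluating at a minimum point and at a maximum point of $u$ gives
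\[
\min_M\bigl(F(\chi)-f_t\bigr)\le c\le\max_M\bigl(F(\chi)-f_t\bigr).
\]
So $c$ is bounded, and $c\le0$ when $t\le1$. Suppose that $t\ge1$ and $c>0$. Then $F(\chi_u)>0$ on $M$. By \eqref{sign}, the integrand of $Z(0)$ in \eqref{Z} has argument in $(0,\pi)$ everywhere, contrary to $\mathrm{Im}\,Z(0)=0$. Hence $c\le0$, and so $f_t+c\le h$, for every $t\in\mathcal T$. Theorem \ref{apriori} now bounds $u$ in $C^{2,\alpha}$ independently of $t$. The Schauder estimates bound all higher derivatives, and closedness follows.

\emph{The final constant vanishes.} We have shown that $2\in\mathcal T$. So there is a smooth $u$ with $F(\chi_u)=c\le0$, that is, $F(\chi_u-c\omega)=0$. By \eqref{sign} and \eqref{Z}, $\mathrm{Im}\,Z(-c)=0$. On the other hand, computing \eqref{Z} with the zero function gives
\[
Z'(s)=\int_M\sum_j\prod_{i\ne j}(\mu_i+s+\ii)\,\omega^n .
\]
For $s\ge0$ each product has argument in $(0,\pi)$, by \eqref{sub2}. So $\mathrm{Im}\,Z$ is strictly increasing on $[0,\infty)$. It vanishes at $0$ and at $-c\ge0$, whence $c=0$. Thus $u$ solves \eqref{LYZ}.

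\emph{Uniqueness.} Let $u$ and $v$ be two solutions. Integrating $DF$ along the segment from $\chi_v$ to $\chi_u$ gives $a^{i\bar j}(u-v)_{i\bar j}=0$, with $(a^{i\bar j})$ smooth and positive definite. By the strong maximum principle $u-v$ is constant.
\end{proof}

\section{Further discussion on supercritical phases}

In \cite{FYZ}, Theorem \ref{main} is deduced from a uniform estimate for a family of supercritical equations \cite[Theorem 1.2]{FYZ}. That estimate can now be deduced from Theorem \ref{main}.

\begin{corollary}
Under the hypotheses of Theorem \ref{main}, let $\hat\theta(t)$ be the principal argument of $Z(t)$, and fix $\alpha\in(0,1)$. There are $t_0,C>0$, depending only on $(M,\omega,\chi)$ and $\alpha$, such that for $0<t<t_0$ the problem
\[
\theta_\omega(\chi_{u^t}+t\omega)=n\frac\pi2-\hat\theta(t),\qquad\sup_Mu^t=0,
\]
has a unique smooth solution, and $\|u^t\|_{C^{2,\alpha}(M)}\le C$.
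\end{corollary}

\begin{proof}
The operator $\theta_\omega$ is elliptic at every form. As in the openness argument above, the implicit function theorem applies to $\theta_\omega(\chi_u+t\omega)=c$ at $t=0$ and the solution of \eqref{LYZ}. For small $|t|$ it gives smooth solutions $(u^t,c(t))$ that depend continuously on $t$ in $C^{2,\alpha}\times\mathbb R$. By \eqref{Z}, the number $n\frac\pi2-c(t)$ is an argument of $Z(t)$, and it is close to $\pi$. For $t>0$ we have $\mathrm{Im}\,Z(t)>0$, so it equals $\hat\theta(t)$. Uniqueness follows from the strong maximum principle as before.
\end{proof}

\begin{remark}
The proof of Theorem \ref{main} also gives the supercritical existence theorem of \cite{CJY,Lin,Sun24}. Suppose that $Z(0)$ has argument $\hat\theta\in(0,\pi)$ and that \eqref{sub2} holds with $\hat\theta$ in place of $\pi$. Define $F$ with the phase $n\frac\pi2-\hat\theta$, and replace $\pi$ by $\hat\theta$ in \eqref{sign} and in the proof of Lemma \ref{gap}. In Lemma \ref{operator} the angles now have sum $\hat\theta$, and one uses $\cot(\hat\theta-\vartheta_n)\ge-\cot\vartheta_n$. In Section 4 one replaces $\mathrm{Im}\,\zeta$ by $-\mathrm{Im}(e^{-\ii\hat\theta}\zeta)$, which is positive when $\arg\zeta\in(0,\hat\theta)$. Nothing else changes.
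\end{remark}

\end{document}
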